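\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}
\title{Reed--Solomon Codes over Prime Fields Achieve Capacity Under Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Reed--Solomon codes of length $p-1$ over the prime field $\F_p$ when every symbol is perturbed by Gaussian noise. Our main result is that these codes achieve capacity at every rate, with vanishing block error probability. The same holds for uniform noise on generalized arithmetic progressions of moderate rank. We also obtain a local limit theorem for up to $p-2$ simultaneous power sum congruences, and show that the mutual information is within a quarter of a bit of its upper bound, up to a vanishing term, at all noise levels. The proofs combine the affine symmetry of the code with the reverse Minkowski theorem and with an entropy inequality on flat tori.
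\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and a short tour of the results}

Reed--Solomon codes are among the most basic objects of coding theory. They are optimal against erasures, and much is known about their behavior when a fraction of the symbols is wrong and the others are intact. Far less is known when \emph{every} symbol is wrong by a moderate amount, as happens under Gaussian noise. The Hamming weights of the codewords then say little. What matters is how many polynomials take only small values, and the usual tool for such counts, Weil's bound, is void once the degree exceeds the square root of the field size.

The purpose of this paper is to determine how much noise of this kind a Reed--Solomon code over a prime field can correct. We will see that, to leading order, it corrects as much as any code of the same rate.

Let us fix the setting. Throughout, $p$ is an odd prime, $n:=p-1$, and vectors of length $n$ are indexed by $\F_p^*$. For $1\le k<n$ we consider the cyclic Reed--Solomon code
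\[
\C_k:=\big\{(f(x))_{x\in\F_p^*}:\ f(x)=a_1x+\dots+a_kx^k,\ a_j\in\F_p\big\},
\]
of rate $R:=k/n$. We regard $\F_p$ as a subset of the circle $\R/p\Z$. The Gaussian channel turns a codeword $c$ into
\begin{equation}\label{channel}
Y:=c+\sigma N \bmod p,
\end{equation}
where $N$ is a standard normal vector in $\R^n$.

If $R$ is fixed and $\sigma=p^{1-R+\varepsilon}$ with $\varepsilon>0$, no code of rate $R$ can be decoded reliably, as the rate exceeds the capacity. The question is whether $\C_k$ can be decoded for $\sigma=p^{1-R-\varepsilon}$. The earlier guarantees known to us reach $\sigma$ of order $\max\{1,p^{1/2-R}\}$, see Section \ref{sec:related}.

Our main result, Theorem \ref{thm:decode}, answers this question affirmatively and allows $\sigma$ of order $p^{1-R}/\log p$. Theorem \ref{thm:gap} extends it to other additively structured noise. Theorem \ref{thm:llt} is the dual statement: slightly above the threshold, the syndrome of the noise is uniform at every point. Theorem \ref{thm:info} describes the mutual information at all noise levels, and is derived from an inequality for lattices, Theorem \ref{thm:entropy}, which may be useful elsewhere. Proposition \ref{prop:sharp} shows that the losses in Theorems \ref{thm:decode} and \ref{thm:info} have the correct order.

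\section{Main results}
\subsection{Notation}
Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $h$ denotes differential entropy. The letter $C_0$ stands for a sufficiently large absolute constant. A real random variable $E$ is \emph{$\sigma$-subgaussian} if $\E e^{tE}\le e^{\sigma^2t^2/2}$ for all $t\in\R$. Examples are a centered normal variable of variance $\sigma^2$, and any centered variable bounded by $\sigma$.

For a standard normal variable $N_0$ we put
\[
\Capa(\sigma):=\log p-h(\sigma N_0\bmod p).
\]
This is the capacity per symbol of \eqref{channel} when all inputs in $\R/p\Z$ are allowed, and hence an upper bound for inputs in $\F_p$. If $\sigma=o(p)$, then
\begin{equation}\label{capacity}
\Capa(\sigma)=\log\frac{p}{\sigma\sqrt{2\pi e}}+o(1).
\end{equation}

For a lattice $M$ in a Euclidean space, $\rk M$ is its rank and $\det M$ its covolume within its span, with $\det\{0\}:=1$. We attach to $\C_k$ the lattice
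\[
\Lambda_k:=\{v\in\Z^n:\ v\bmod p\in\C_k\},\qquad \det\Lambda_k=p^{n-k}.
\]

\subsection{Statements of the main results}
We begin with decoding.

\begin{theorem}\label{thm:decode}
Let $E=(E_x)_{x\in\F_p^*}$ have independent $\sigma$-subgaussian coordinates, where
\[
\sigma\le\frac{p^{1-R}}{C_0\log p}.
\]
There is a decoder, depending only on $p$ and $k$, which for every $c\in\C_k$ recovers $c$ from $c+E\bmod p$ with probability at least
\[
1-\exp\Big(-\frac{p^{2(1-R)}}{64\,\sigma^2}\Big).
\]
\end{theorem}

\begin{rem}
The code carries $R\log p$ nats per symbol. At the largest admissible $\sigma$, \eqref{capacity} gives $\Capa(\sigma)=R\log p+\log\log p+O(1)$. Thus the rate is within $O(\log\log p/\log p)$ of the normalized capacity $\Capa(\sigma)/\log p$, uniformly in $k$. The maximum likelihood decoder does at least as well on average as the decoder of the theorem. We make no claim about the running time of either.
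\end{rem}

The noise need not be concentrated on an interval.

\begin{theorem}\label{thm:gap}
Let $\xi\in\F_p^D\setminus\{0\}$ and $N_1,\dots,N_D\ge1$, and assume
\[
\big(C_0\sqrt D\,\log p\big)^D\,N_1\cdots N_D\le p^{1-R}.
\]
Let $Z_x$, $x\in\F_p^*$, be independent random vectors in $\Z^D$ with $|Z_{x,a}|\le N_a$ for all $a$, and put $E_x:=\sum_a\xi_aZ_{x,a}\in\F_p$. There is a decoder, which may depend on $\xi$, the $N_a$ and the means $\E Z_x$, that recovers every $c\in\C_k$ from $c+E$ with probability at least $1-p^{-\log p}$.
\end{theorem}

For noise that is uniform on a proper progression $\{\sum_a\xi_az_a:|z_a|\le N_a\}$ with integer $N_a$, the capacity is $\log p-\sum_a\log(2N_a+1)$. Theorem \ref{thm:gap} comes within $O(D\log\log p)$ of it. Capacity is therefore achieved whenever $D=o(\log p/\log\log p)$. The case of an arbitrary noise distribution on $\F_p$ remains open.

We next turn to the other side of the threshold. For $v\in\Z^n$ and $1\le r<n$ let
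\[
S(v):=\Big(\sum_{x\in\F_p^*}v_x\,x^j\Big)_{1\le j\le r}\in\F_p^r.
\]

\begin{theorem}\label{thm:llt}
Let $m\in\R^n$ and let $X\in\Z^n$ have independent coordinates with $\Prob(X_x=i)$ proportional to $\exp(-\pi(i-m_x)^2/s^2)$. If $s\ge C_0\,p^{r/n}\log p$, then for every $b\in\F_p^r$
\[
\big|p^r\,\Prob(S(X)=b)-1\big|\le2\exp\Big(-\frac{\pi s^2}{8\,p^{2r/n}}\Big).
\]
\end{theorem}

\begin{cor}\label{cor:cover}
For every function $y:\F_p^*\to\F_p$ there is a polynomial $g$ of degree less than $k$ such that each $y(x)-g(x)$ is congruent to an integer of absolute value at most $C_0\,p^{1-R}(\log p)^{3/2}$.
\end{cor}

By counting, no bound below $(p^{1-R}-1)/2$ can hold for all $y$. For the mutual information, the logarithmic losses can be replaced by an explicit constant.

\begin{theorem}\label{thm:info}
Let $c$ be uniform on $\C_k$ and let $Y$ be given by \eqref{channel}. For all $p$, $k$ and $\sigma>0$,
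\[
\frac1n I(c;Y)\ \ge\ -\frac14\log\Big(e^{-4R\log p}+e^{-4\Capa(\sigma)}\Big)-\frac{\log p}{2n}.
\]
In particular, $\frac1nI(c;Y)$ is less than its upper bound $\min\{R\log p,\Capa(\sigma)\}$ by at most $\frac14\log2+\frac{\log p}{2n}$.
\end{theorem}

This is a consequence of the following general inequality.

\begin{theorem}\label{thm:entropy}
Let $L$ be a lattice of full rank in an $n$-dimensional Euclidean space, and suppose that the orthogonal maps preserving $L$ act irreducibly on that space. Let $N$ be a standard normal vector there, and put $a:=\frac12\log(2\pi e\sigma^2)$ and $b:=\frac1n\log\det L$. Then
\[
\exp\Big(-\frac4n\,h(\sigma N\bmod L)\Big)\le e^{-4a}+e^{-4b}.
\]
\end{theorem}

\subsection{Related results}\label{sec:related}
Kudekar et al.\ \cite{KKMPSU} proved that doubly transitive codes achieve capacity on erasure channels, which raised the question of how far symmetry helps on other channels. For Reed--Muller codes on binary symmetric channels, capacity was established by Reeves and Pfister \cite{RP} and by Abbe and Sandon \cite{AS}, using the recursive structure of those codes. Our results concern large prime alphabets and use symmetry alone.

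Decoding of Reed--Solomon codes in the Lee and Euclidean metrics has mostly been studied algorithmically. We mention Roth and Siegel \cite{RoS}, the soft-decision algorithm of Koetter and Vardy \cite{KV}, and the more recent works \cite{MP,BP,PV}. These algorithms run in polynomial time, but at a fixed rate they handle bounded $\sigma$. In a suitable metric, $\Lambda_k$ is one of the cyclotomic ideal lattices of Craig \cite{Craig}, see \cite[Chapter 8]{CS}. The norm bound for ideals gives a minimum distance of order at least $p^{1-R}$, so bounded distance decoding works for $\sigma$ up to order $p^{1/2-R}$. Theorem \ref{thm:decode} gains a factor $\sqrt p/\log p$ over this. To the best of our knowledge, the exponent $1-R$ had not been reached at any fixed rate.

Power sum congruences are usually counted with Weil's bound, see for instance \cite{LW,BP}. That method applies even to $0$--$1$ variables, which Theorem \ref{thm:llt} does not cover, but it needs $r<\sqrt p$. Theorem \ref{thm:llt} holds for every $r<n$. In the terminology of \cite{MR}, it bounds a smoothing parameter.

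Our proofs rely on two known tools. One is the canonical filtration of a lattice, due to Stuhler \cite{Stuhler} and Grayson \cite{Grayson}. That this filtration is invariant under automorphisms, and hence trivial for irreducible lattices, is well known, see e.g.\ \cite{CN}. The other is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}, which is the one deep result that we quote. The proof of Theorem \ref{thm:entropy} follows the pattern of \cite{KKMPSU}, where a sharp transition is located by an area identity. It also uses parity to improve the Gaussian Poincar\'e inequality, an idea familiar from \cite{CFM}.

The paper is organized as follows. Section \ref{sec:gap} discusses the gap to capacity. In Section \ref{sec:model} we introduce a metric in which $\Lambda_k$ has many symmetries, and in Section \ref{sec:dense} we use it to exclude dense sublattices. Theorem \ref{thm:entropy} is proved in Section \ref{sec:entropy} and Proposition \ref{prop:sharp} in Section \ref{sec:proofsharp}. Section \ref{sec:asymptotic} contains the remaining proofs.

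\section{On the gap to capacity}\label{sec:gap}

We left out the constant term in the definition of $\C_k$ for a reason. The all-ones word has Euclidean length $\sqrt n$, so it cannot be told apart from the zero word when $\sigma$ is much larger than $\sqrt p$. The constant term thus cannot be decoded near capacity if $R<1/2$. Leaving it out costs one symbol.

One might hope that, after this correction, the additive gaps in Theorems \ref{thm:decode} and \ref{thm:info} tend to zero. This is false, because at rate $1/2$ the Legendre symbol produces many short orthogonal vectors in $\Lambda_k$.

\begin{prop}\label{prop:sharp}
Let $k=n/2$, let $c$ be uniform on $\C_k$, and let $p\to\infty$ in \eqref{channel}.
\begin{enumerate}
\item If $\sigma=\sqrt{p/\log p}$, the error probability of every decoder tends to $1$.
\item If $\sigma=\sqrt{p/(2\pi e)}$, then for an absolute constant $\delta>0$,
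\[
\tfrac1nI(c;Y)\le\min\{R\log p,\Capa(\sigma)\}-\delta+o(1).
\]
\end{enumerate}
\end{prop}

In part (1) the capacity exceeds $R\log p$ by $\frac12\log\log p-O(1)$. The gap $\log\log p+O(1)$ of Theorem \ref{thm:decode} is therefore optimal up to a factor of two, as a bound valid for all rates. We do not know the exact gap at other rates.

\section{A symmetric model of the Reed--Solomon lattice}\label{sec:model}

Extend each $v\in\R^n$ to a function on $\F_p$ by $v(0):=0$, and let $\bar v:=\frac1p\sum_xv(x)$. Define
\[
Q(v):=\sum_{x\in\F_p}(v(x)-\bar v)^2=|v|^2-\frac1p\Big(\sum_xv(x)\Big)^2.
\]
We also write $Q$ for the associated inner product and for its matrix $I-\frac1p\mathbf1\mathbf1^t$. Its eigenvalues are $1$, with multiplicity $n-1$, and $1/p$. Hence
\begin{equation}\label{Qfacts}
Q(v)\le|v|^2,\qquad |Qv|^2\le Q(v),\qquad Q^{-1}=I+\mathbf1\mathbf1^t,\qquad {\det}_Q\,\Z^n=p^{-1/2}>2^{-n},
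\end{equation}
where $\det_Q$ is the covolume in the metric $Q$. For $\alpha\in\F_p^*$ and $\beta\in\F_p$ set
\[
(T_{\alpha,\beta}v)(x):=v(\alpha x+\beta)-v(\beta).
\]

\begin{lemma}\label{lem:sym}
The maps $T_{\alpha,\beta}$ form a group of $Q$-isometries preserving $\Z^n$, $p\Z^n$ and $\Lambda_k$. Every linear map of $\R^n$ that commutes with all of them is a multiple of the identity. In particular, the group acts irreducibly.
\end{lemma}
\begin{proof}
The map $v\mapsto v-\bar v$ is an isometry from $(\R^n,Q)$ onto the space of functions on $\F_p$ with sum zero. It turns $T_{\alpha,\beta}$ into the permutation of coordinates $x\mapsto\alpha x+\beta$. So the $T_{\alpha,\beta}$ form a group of isometries, and they clearly preserve $\Z^n$ and $p\Z^n$. If $f$ has degree at most $k$, then $f(\alpha x+\beta)-f(\beta)$ has degree at most $k$ and no constant term. Thus $\Lambda_k$ is preserved as well.

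Take a commuting map, transfer it to the functions with sum zero, and extend it by zero on the constants. The resulting $p\times p$ matrix commutes with a doubly transitive permutation group. Its diagonal entries are therefore all equal, and so are its off-diagonal entries. Such a matrix acts as a scalar on functions with sum zero. Applying this to the orthogonal projection onto an invariant subspace gives irreducibility.
\end{proof}

\begin{rem}
Apart from Proposition \ref{prop:sharp} and Corollary \ref{cor:cover}, polynomials are needed only for Lemma \ref{lem:sym}. Consider any linear code of length $n+1$ over $\F_p$ that contains the constants and is invariant under a doubly transitive group, and shorten it at one coordinate. The proofs of Theorems \ref{thm:decode} and \ref{thm:info} apply to the shortened code once $p$ is replaced by $n+1$ in the definition of $Q$. The factor $C_0\log p$ then becomes $C_0\log(n+1)$, and the term $\frac{\log p}{2n}$ becomes $\frac{\log(n+1)}{2n}$.
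\end{rem}

\section{Dense sublattices and theta series}\label{sec:dense}

Call a lattice $L$ \emph{$\kappa$-sparse} if $\det M\ge\kappa^{\rk M}$ for every sublattice $M\subset L$. If $M$ is primitive, that is, $M=L\cap\operatorname{span}M$, we write $L/M$ for the orthogonal projection of $L$ onto $M^\perp$. The following lemma is the part of the theory of \cite{Stuhler,Grayson} that we need.

\begin{lemma}\label{lem:canonical}
For every lattice $L$ and $\kappa>0$ there is a primitive sublattice $M$, invariant under all isometries of $L$, such that $\det M\le\kappa^{\rk M}$ and $L/M$ is $\kappa$-sparse.
\end{lemma}
\begin{proof}
Let $\psi(M):=\kappa^{-\rk M}\det M$. Determinants of sublattices are lengths of nonzero vectors in exterior powers of $L$, so $\psi$ attains its minimum. Minimizers are primitive. We use the standard inequality \cite{Stuhler,Grayson}
\[
\det(M\cap M')\,\det(M+M')\le\det M\,\det M'.
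\]
Since the ranks on the two sides have the same sum, $\psi$ satisfies the same inequality. Hence the sum of two minimizers is a minimizer. So there is a largest minimizer $M$, and it is invariant by uniqueness. We have $\psi(M)\le\psi(\{0\})=1$. Finally, every sublattice of $L/M$ has the form $M'/M$ with $M'\supset M$, and $\psi(M'/M)=\psi(M')/\psi(M)\ge1$.
\end{proof}

We apply this to a lattice adapted to Theorem \ref{thm:gap}. Write the elements of $\R^{n\times D}$ as $v=(v_1,\dots,v_D)$, with columns $v_a\in\R^n$, and use the inner product
\begin{equation}\label{inner}
\langle v,w\rangle:=\sum_{a=1}^DN_a^{-2}\,Q(v_a,w_a).
\end{equation}
Define the surjection $\pi:\Z^{n\times D}\to\F_p^n$ by $\pi(v):=\sum_a\xi_av_a$, and let $\Lambda^\xi:=\pi^{-1}(\C_k)$.

\begin{prop}\label{prop:sparse}
Let $\kappa\ge1/2$ satisfy $(2\kappa)^DN_1\cdots N_D\le p^{1-R}$. Then $\Lambda^\xi$ has a primitive sublattice $M$ such that $\pi(M)=0$ and $\Lambda^\xi/M$ is $\kappa$-sparse.

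Moreover, $\Lambda_k$ is $\frac12p^{1-R}$-sparse, both in the metric $Q$ and in the Euclidean metric.
\end{prop}
\begin{proof}
Let $M$ be given by Lemma \ref{lem:canonical}. By Lemma \ref{lem:sym}, the maps $T_{\alpha,\beta}$, acting on each column, are isometries of $\Lambda^\xi$. The orthogonal projection onto $\operatorname{span}M$ thus commutes with them. Each of its $D^2$ blocks of size $n\times n$ is then scalar, again by Lemma \ref{lem:sym}. It follows that $\operatorname{span}M$ consists of the matrices all of whose rows lie in a certain subspace $V\subset\R^D$.

Let $j:=\dim V$ and $\Gamma:=V\cap\Z^D$. The rows of the elements of $M$ span $V$, so $\Gamma$ has rank $j$. Since $M$ is primitive,
\[
M=\{v\in\Z^n\otimes\Gamma:\ \pi(v)\in\C_k\}.
\]
We claim that $\sum_a\xi_az_a=0$ in $\F_p$ for all $z\in\Gamma$, which gives $\pi(M)=0$.

Suppose not. Then $j\ge1$ and, as $p$ is prime, $\pi$ maps $\Z^n\otimes\Gamma$ onto $\F_p^n$. So $M$ has index $p^{n-k}$ in $\Z^n\otimes\Gamma$. Measure $\Gamma$ in the norm $(\sum_az_a^2/N_a^2)^{1/2}$. A basis matrix of $\Gamma$ has a nonzero integer $j\times j$ minor, and all $N_a\ge1$. The Cauchy--Binet formula therefore gives $\det\Gamma\ge(N_1\cdots N_D)^{-1}$. Using \eqref{Qfacts} and $2\kappa\ge1$, we obtain
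\[
\det M=p^{n-k}\,p^{-j/2}\,(\det\Gamma)^n>\Big(\frac{p^{1-R}}{2^j\,N_1\cdots N_D}\Big)^n\ge\Big(\frac{(2\kappa)^D}{2^j}\Big)^n\ge\kappa^{jn}.
\]
This contradicts $\det M\le\kappa^{\rk M}$ and proves the claim.

For the last assertion take $D=1$, $\xi=1$, $N_1=1$ and $\kappa=\frac12p^{1-R}$. The claim excludes $\Gamma=\Z$, so $M=\{0\}$ and $\Lambda_k$ is $\kappa$-sparse in the metric $Q$. By \eqref{Qfacts}, Euclidean determinants are at least as large.
\end{proof}

Sparse lattices have few short vectors. This is the content of the following theorem.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RSD}]\label{thm:RSD}
Let $L$ be a $1$-sparse lattice of rank at most $d$, and let $t_d:=10(\log d+2)$. Then $\sum_{w\in L}e^{-\pi t_d^2\|w\|^2}\le3/2$.
\end{theorem}

\begin{cor}\label{cor:theta}
Let $L$ be a $\kappa$-sparse lattice of rank at most $d$, in a space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.
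\begin{enumerate}
\item If $\gamma\kappa^2\ge2\pi t_d^2$, then $\sum_{w\in L\setminus\{0\}}e^{-\gamma\|w\|^2}\le\frac12e^{-\gamma\kappa^2/2}$.
\item Let $E$ be a random vector with $\E e^{\langle w,E\rangle}\le e^{\sigma^2\|w\|^2/2}$ for all $w\in\operatorname{span}L$. If $\kappa^2\ge16\pi t_d^2\sigma^2$, then $0$ is the unique point of $L$ closest to $E$, except with probability at most $\exp(-\kappa^2/(16\sigma^2))$.
\end{enumerate}
\end{cor}
\begin{proof}
Sparsity in rank one means that $\|w\|\ge\kappa$ for all nonzero $w\in L$. For such $w$,
\[
e^{-\gamma\|w\|^2}\le e^{-\gamma\kappa^2/2}\,e^{-\pi t_d^2\|w/\kappa\|^2},
\]
and (1) follows from Theorem \ref{thm:RSD} applied to $\kappa^{-1}L$.

If $w$ is at least as close to $E$ as $0$ is, then $\langle w,E\rangle\ge\|w\|^2/2$. By Chernoff's bound this has probability at most $e^{-\|w\|^2/(8\sigma^2)}$. Summing over $w\ne0$ and using (1) with $\gamma=1/(8\sigma^2)$ gives (2).
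\end{proof}

\section{An entropy inequality on flat tori}\label{sec:entropy}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Use orthonormal coordinates, and let $\varphi_s$ be the centered normal density with covariance $sI$. The density of $\sqrt sN\bmod L$ is
\[
f_s(y):=\sum_{w\in L}\varphi_s(y+w).
\]
It is smooth, positive, even, and invariant under the isometries of $L$. With all integrals taken over $\R^n/L$, put
\[
H(s):=-\int f_s\log f_s,\qquad J(s):=\int f_s\,|\nabla\log f_s|^2.
\]
Since $\partial_sf_s=\frac12\Delta f_s$, integration by parts gives the classical identities (see \cite{BE})
\begin{equation}\label{heat}
H'(s)=\tfrac12J(s),\qquad J'(s)=-\int f_s\,\|\nabla^2\log f_s\|_{\mathrm{HS}}^2.
\end{equation}
The symmetric matrix
\[
\int f_s\,\nabla^2\log f_s=-\int f_s\,\nabla\log f_s\,(\nabla\log f_s)^t
\]
has trace $-J$ and commutes with an irreducible group. It therefore equals $-(J/n)I$.

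We first derive a differential inequality for $u:=sJ/n$. The vector field $G(z):=(\nabla\log f_s)(\sqrt s\,z)$ is odd, and it is bounded together with its derivatives. Let $g_\ell$ be the squared norm of its Hermite component of degree $\ell$ with respect to the standard Gaussian measure. Only odd $\ell$ occur. By the above and \eqref{heat},
\[
\sum_\ell g_\ell=\E|G(N)|^2=J,\qquad
\sum_\ell\ell\,g_\ell=\E\|\nabla G(N)\|_{\mathrm{HS}}^2=-sJ',\qquad
g_1=\|\E\nabla G(N)\|_{\mathrm{HS}}^2=uJ.
\]
As $G$ is bounded and nonzero, it is not linear. Hence $0<g_1<J$, that is, $0<u<1$. All components other than the first have degree at least three, so
\[
-sJ'\ge uJ+3(1-u)J.
\]
Regard $u$ as a function of $\tau:=\log s$. Then $du/d\tau=u+s^2J'/n\le-2u(1-u)$, or equivalently
\begin{equation}\label{logistic}
\frac{d}{d\tau}\log\frac{u}{1-u}\le-2.
\end{equation}

Next we identify the areas on either side of the graph of $u$. Set
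\[
A(s):=\tfrac n2\log(2\pi es)-H(s),\qquad B(s):=\log\det L-H(s).
\]
As $s\to\infty$, $f_s$ tends uniformly to $1/\det L$, so $B(s)\to0$. Also $A(s)=\E\log(f_s/\varphi_s)(\sqrt sN)$. The inequality $\log(1+\sum_ix_i)\le2\sum_i\sqrt{x_i}$ for $x_i\ge0$ gives
\[
0\le A(s)\le2\sum_{w\in L\setminus\{0\}}\E\sqrt{\frac{\varphi_s(\sqrt sN+w)}{\varphi_s(\sqrt sN)}}=2\sum_{w\in L\setminus\{0\}}e^{-|w|^2/(8s)},
\]
so $A(s)\to0$ as $s\to0$. By \eqref{heat} we have $dH/d\tau=nu/2$. With $\tau_0:=\log\sigma^2$, it follows that
\[
A(\sigma^2)=\frac n2\int_{-\infty}^{\tau_0}(1-u)\,d\tau,\qquad B(\sigma^2)=\frac n2\int_{\tau_0}^\infty u\,d\tau.
\]

Let $u_0:=u(\tau_0)$ and $\omega:=u_0/(1-u_0)$. For $t\ge0$, \eqref{logistic} gives $u(\tau_0+t)\le\omega e^{-2t}/(1+\omega e^{-2t})$. The right-hand side has integral $\frac12\log(1+\omega)=-\frac12\log(1-u_0)$ over $t\ge0$. Hence
\[
B(\sigma^2)\le-\frac n4\log(1-u_0).
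\]
The same argument for $1-u$, run backwards from $\tau_0$, gives $A(\sigma^2)\le-\frac n4\log u_0$. Therefore
\[
e^{-4A(\sigma^2)/n}+e^{-4B(\sigma^2)/n}\ge u_0+(1-u_0)=1.
\]
Since $A(\sigma^2)=na-H(\sigma^2)$ and $B(\sigma^2)=nb-H(\sigma^2)$, this is the assertion.
\end{proof}

We also record how the mutual information depends on the lattice. If $c$ is uniform on $\C_k$, the density of $Y$ on $(\R/p\Z)^n$ is $p^{-k}$ times the density of $\sigma N\bmod\Lambda_k$. Thus $h(Y)=k\log p+h(\sigma N\bmod\Lambda_k)$, and
\begin{equation}\label{MI}
\frac1nI(c;Y)=R\log p+\frac1nh(\sigma N\bmod\Lambda_k)-h(\sigma N_0\bmod p).
\end{equation}
Periodizing a density increases it pointwise, so reduction modulo a lattice, or modulo a larger lattice, does not increase entropy.

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:proofsharp}

Let $\chi$ be the Legendre symbol, so that $\chi(x)\equiv x^k\bmod p$ for $k=n/2$. Choose $q\ge n/2-2$ disjoint pairs $\{\beta_i,\beta_i'\}\subset\F_p^*$ with $\chi(\beta_i)=\chi(\beta_i')$, and define
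\[
w_i(x):=\chi(x+\beta_i)-\chi(x+\beta_i').
\]
Then $w_i(0)=0$ and $w_i\in\Lambda_k$. The sum $\sum_{x\in\F_p}\chi(x+\beta)\chi(x+\beta')$ equals $p-1$ if $\beta=\beta'$, and $-1$ otherwise. Hence the $w_i$ are orthogonal and $|w_i|^2=2p$. Their entries have absolute value at most $2$, so they reduce to nonzero codewords.

\begin{proof}[Proof of Proposition \ref{prop:sharp} (1)]
It suffices to treat maximum likelihood decoding. Let $E:=\sigma N$, and let $\varphi$ be its density on $\R^n$. With probability tending to one, $|E_x|\le p/4$ for all $x$. On this event, the likelihood of the transmitted word $c$ is
\[
\sum_{z\in\Z^n}\varphi(E+pz)\le\varphi(E)\Big(1+2\sum_{i\ge1}e^{-i^2p^2/(4\sigma^2)}\Big)^n\le2\varphi(E)
\]
for large $p$. The likelihood of $c+w_i$ is at least
\[
\varphi(E-w_i)=\varphi(E)\exp\big((w_i^tE-p)/\sigma^2\big).
\]
So the decoder fails if $w_i^tE>p+\sigma^2$ for some $i$. These $q$ events are independent. Each has probability
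\[
\Prob\Big(N_0>(1+o(1))\sqrt{\tfrac12\log p}\Big)=p^{-1/4+o(1)},
\]
and hence one of them occurs with probability tending to one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp} (2)]
Here $h(\sigma N_0)=\frac12\log p$. By \eqref{capacity}, both $\Capa(\sigma)$ and $h(\sigma N_0\bmod p)$ equal $\frac12\log p+o(1)$. Let $M\subset\Lambda_k$ be the lattice generated by the $w_i$. Since $|w_i|/\sigma=\sqrt{4\pi e}$, orthogonality gives
\[
h(\sigma N\bmod\Lambda_k)\le h(\sigma N\bmod M)=\frac n2\log p-q\,\delta_0,\qquad \delta_0:=h(N_0)-h\big(N_0\bmod\sqrt{4\pi e}\big)>0.
\]
Inserting this into \eqref{MI} proves the claim with $\delta=\delta_0/2$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem \ref{thm:decode}]
The decoder lifts the received word to a point $y\in\R^n$, finds a point of $\Lambda_k$ closest to $y$ in the metric $Q$, and reduces it modulo $p$. We have $y=v+E$ for some $v\in\Lambda_k$ that reduces to $c$. So the decoder succeeds if $0$ is the unique point of $\Lambda_k$ closest to $E$.

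By independence and \eqref{Qfacts}, for all $w\in\R^n$,
\[
\E e^{Q(w,E)}\le e^{\sigma^2|Qw|^2/2}\le e^{\sigma^2Q(w)/2}.
\]
By Proposition \ref{prop:sparse}, $\Lambda_k$ is $\kappa$-sparse with $\kappa=\frac12p^{1-R}$. The assumption on $\sigma$ gives $\kappa^2\ge16\pi t_n^2\sigma^2$. Corollary \ref{cor:theta} (2) now bounds the error probability by $\exp(-p^{2(1-R)}/(64\sigma^2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $\kappa:=\frac12C_0\sqrt D\log p$ and take $M$ from Proposition \ref{prop:sparse}. Let $Z\in\Z^{n\times D}$ be the matrix with rows $Z_x$, so that $E=\pi(Z)$. The decoder picks any $y\in\Z^{n\times D}$ with $\pi(y)=c+E$. Then $v:=y-Z$ lies in $\Lambda^\xi$ and $\pi(v)=c$. Next it finds a point of $\Lambda^\xi/M$ closest to $y-\E Z$ in the metric \eqref{inner}. If this point is the class of $v$, then it determines $c$, because $\pi(M)=0$.

It remains to apply Corollary \ref{cor:theta} (2) to $Z-\E Z$. For $w\in\R^{n\times D}$ let $\eta_{x,a}:=(Qw_a)_x/N_a$. Then
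\[
\langle w,Z\rangle=\sum_x\sum_a\eta_{x,a}\frac{Z_{x,a}}{N_a},\qquad \sum_{x,a}\eta_{x,a}^2\le\langle w,w\rangle,
\]
by \eqref{Qfacts}. The summands for different $x$ are independent, and the one indexed by $x$ is bounded by $(D\sum_a\eta_{x,a}^2)^{1/2}$. Hoeffding's lemma gives
\[
\E e^{\langle w,Z-\E Z\rangle}\le e^{D\langle w,w\rangle/2},
\]
so we may take $\sigma^2=D$. The assumption of the theorem forces $D\le\log p$, and hence $\kappa^2\ge16\pi t_{nD}^2D$. The error probability is thus at most $\exp(-C_0^2(\log p)^2/64)\le p^{-\log p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
The lattice $K:=\{v\in\Z^n:S(v)=0\}$ has index $p^r$ in $\Z^n$, and its dual lattice is $K^*=p^{-1}\Lambda_r$. By Proposition \ref{prop:sparse} with $k=r$, the lattice $K^*$ is $\frac12p^{-r/n}$-sparse in the Euclidean metric. Corollary \ref{cor:theta} (1) with $\gamma=\pi s^2$ gives
\[
\varepsilon:=\sum_{w\in K^*\setminus\{0\}}e^{-\pi s^2|w|^2}\le\frac12\exp\Big(-\frac{\pi s^2}{8\,p^{2r/n}}\Big).
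\]
The set $\{S=b\}$ is a coset of $K$. By Poisson summation, uniformly in $b$ and $m$,
\begin{equation}\label{poisson}
\sum_{v:\,S(v)=b}e^{-\pi|v-m|^2/s^2}=s^np^{-r}(1+\theta),\qquad|\theta|\le\varepsilon.
\end{equation}
Summing over $b$, the sum over all of $\Z^n$ equals $s^n(1+\theta')$ with $|\theta'|\le\varepsilon$. Therefore
\[
\big|p^r\,\Prob(S(X)=b)-1\big|\le\frac{2\varepsilon}{1-\varepsilon}\le4\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
Take $r:=n-k$, $s:=C_0\,p^{1-R}\log p$ and $m=0$, and condition $X$ on $S(X)=S(y)$. Fix $x\in\F_p^*$ and $t\in\R$. Completing the square and using \eqref{poisson} twice, with centers $te_x$ and $0$, we get
\[
\E\big[e^{2\pi tX_x/s^2}\,\big|\,S(X)=S(y)\big]\le\frac{1+\varepsilon}{1-\varepsilon}\,e^{\pi t^2/s^2}\le3e^{\pi t^2/s^2}.
\]
With $t=\pm s\sqrt{\log p}$, Markov's inequality shows that $|X_x|\ge s\sqrt{\log p}$ has conditional probability at most $6p^{-\pi}$. Since $6np^{-\pi}<1$, there is $v\in\Z^n$ with $S(v)=S(y)$ and $\max_x|v_x|\le s\sqrt{\log p}$.

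Now $y-v$ is orthogonal modulo $p$ to the words $(x^j)_x$, $1\le j\le r$. We have $\sum_xx^i=0$ for $1\le i<n$. So the orthogonal complement of these words contains the polynomials of degree less than $n-r=k$, and by counting dimensions it equals that space. Hence $y-v$ is such a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:info}]
Put $a:=\frac12\log(2\pi e\sigma^2)$ and $b:=(1-R)\log p$. Let $N_0$ be independent of $N$. By \eqref{Qfacts}, the vector $N':=N+N_0\mathbf1$ has covariance $Q^{-1}$, so it is standard normal for the metric $Q$. The volume of this metric is $p^{-1/2}$ times Lebesgue measure. The entropy of $\sigma N'\bmod\Lambda_k$ with respect to that volume is therefore
\[
H_Q:=h(\sigma N'\bmod\Lambda_k)-\tfrac12\log p,
\]
and $\frac1n\log\det_Q\Lambda_k=b-\frac{\log p}{2n}$. By Lemma \ref{lem:sym} we may apply Theorem \ref{thm:entropy}, which gives
\[
\frac{H_Q}n\ge-\frac14\log\big(e^{-4a}+e^{-4b}\big)-\frac{\log p}{2n}.
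\]
By the data processing inequality,
\[
h(\sigma N'\bmod\Lambda_k)-h(\sigma N\bmod\Lambda_k)=I(N_0;\sigma N'\bmod\Lambda_k)\le I(N_0;N')=\tfrac12\log(1+n)=\tfrac12\log p.
\]
Hence $h(\sigma N\bmod\Lambda_k)\ge H_Q$. Writing $h_1:=h(\sigma N_0\bmod p)$, we obtain from \eqref{MI}
\[
\frac1nI(c;Y)\ge-\frac14\log\Big(e^{-4(R\log p+a-h_1)}+e^{-4(\log p-h_1)}\Big)-\frac{\log p}{2n}.
\]
Since $a\ge h_1$ and $\log p-h_1=\Capa(\sigma)$, the theorem follows.
\end{proof}

\end{document}
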